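\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\um}{\underline{m}}
\newcommand{\dist}{\operatorname{dist}}

\title{Equilibrium Selection in Stochastic Graphon Games:\\ The Potential Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which equilibria of a potential mean field game survive when the complete interaction graph is replaced by a network and a small fraction of the players does not optimize. We construct a scale-invariant graphon on which an arbitrarily small group committed to a minimizer of the potential makes this minimizer the only equilibrium. No monotonicity, strategic complementarity or short horizon is assumed. We deduce necessary and sufficient conditions for a mean field equilibrium to be robust to the network: it must be the unique minimizer of the potential or, when all graphons of constant degree are allowed, of a two-population version of it. We then give one sequence of finite networks, independent of the costs, on which all open-loop and closed-loop Nash equilibria of every potential game approach the minimizers. The argument also yields a converse to Ui's theorem on robustness to incomplete information.
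\end{abstract}

Keywords (Primary): 91A15, 91A16, 91A43

Keywords (secondary): 49N80, 60H10, 91A14

\section{Introduction}

Mean field game (MFG) theory \cite{HMC,LL} describes a large population in which everybody interacts with everybody else in the same way. Actual populations interact through networks, and graphon games \cite{PO,CH,ACL,LS} were introduced to find out how the network changes the predictions of the theory. Aurell, Carmona and Lauri\`ere \cite{ACL} formulated the stochastic game rigorously for a continuum of players, analyzed it for linear-quadratic costs, and related it to finite games on weighted graphs.

Many of the answers obtained since then say that the network changes little. On a graphon of constant degree, every MFG equilibrium is an equilibrium of the graphon game \cite{LS}. Under monotonicity assumptions, Nash equilibria on sufficiently dense networks converge to the unique equilibrium of the limit model \cite{BWZ,CJR}. Without such assumptions there may be many equilibria, and the general limit theorems \cite{La,LLF,Dj} describe the possible limits without favoring any of them. Deciding which equilibrium to trust is the selection problem. In potential games, whose equilibria are the critical points of a functional, the natural candidates are the global minimizers. Selection results are known for linear-quadratic and two-state models \cite{DF,CDi,CDFP} and, through a vanishing common noise, for potential games with finitely many states \cite{CDe}.

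In this paper, we show that the network itself selects the minimizers. In the simplest version of the model, player $x\in I$ controls the state $dX^x_t=\alpha^x_t\,dt+dB^x_t$ and pays
\begin{equation}\label{eq:intro}
\begin{aligned}
\E\Big[\int_0^T\Big(L(X^x_t,\alpha^x_t)&+\int_I w(x,x')K(X^x_t,X^{x'}_t)\lambda(dx')\Big)dt\\
&+\int_I w(x,x')K_T(X^x_T,X^{x'}_T)\lambda(dx')\Big],
\end{aligned}
\end{equation}
where $w$ is a graphon of constant degree and $K,K_T$ are arbitrary symmetric Lipschitz functions. We also treat potentials that are not quadratic in the measure, by letting players interact in overlapping groups. A small fraction of the players is \emph{committed}: they follow prescribed strategies.

Our first result, Theorem~\ref{thm:unique}, gives for every $\theta>0$ an explicit graphon with the following property. If a certain set of players of mass at most $\theta$ is committed to a minimizer of the potential, then the game has exactly one equilibrium, and in it everybody plays this minimizer. All other equilibria of the MFG disappear, including strict local minima of the potential. The horizon and the strength of the interaction are arbitrary.

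Next, we call an MFG equilibrium \emph{robust} if every network with few committed players has an equilibrium close to it. Theorem~\ref{thm:robust} characterizes the robust equilibria. One consequence is that even the unique equilibrium of a Lasry--Lions monotone game can fail to be robust.

Committing players to a minimizer presupposes that the minimizer is known. Theorem~\ref{thm:N} removes this requirement and passes to finitely many players. It gives one sequence of finite networks, with a vanishing fraction of committed players, which does not depend on the costs. On these networks, for every potential game, all open-loop and closed-loop Nash equilibria approach the set of minimizers.

The proofs rest on one computation. Let every player imitate a neighbor who is slightly closer to the committed group. At an equilibrium, this cannot lower the potential of the network to first order. On our networks, however, the imitation is a symmetry that shrinks the uncommitted population. It therefore does lower the potential, unless the potential is already at most that of the committed players' strategy.

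This idea has several antecedents. It is an inner variation of the kind behind Derrick's theorem \cite{De} and the uniqueness theorem of Knops and Stuart \cite{KS}. A shift argument also explains threshold saturation for spatially coupled codes; see \cite{YJNP} for monotone recursions and \cite{TTK} for a continuum approximation of more general systems. In economics, contagion along geometrically weighted chains goes back to Rubinstein \cite{Ru}, and our notion of robustness is modeled on that of Kajii and Morris \cite{KM}. The sufficiency half of Theorem~\ref{thm:robust} adapts Ui's argument \cite{Ui}. The contagion and necessity results known to us \cite{Mo,FMP,OT,Pe} concern static games with strategic complementarities and use the order structure. The closest is P\k{e}ski's theorem \cite{Pe} that some networks select a unique outcome in binary coordination games. We use no order structure, and Proposition~\ref{prop:ui} appears to be new even for finite static games. Potential games on sparse graphs are studied from a different angle in \cite{NT}.

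Section~\ref{sec:prel} fixes the notation and recalls the variational structure of the MFG. Section~\ref{sec:games} treats the game with a continuum of players and Section~\ref{sec:N} the finite games. Section~\ref{sec:ex} contains two examples. The remaining proofs are in the appendix.

\section{Preliminaries}\label{sec:prel}

\subsection{Graphons and networks}

Players are labeled by a standard Borel probability space $(I,\lambda)$. A \emph{regular graphon} is a symmetric Borel function $w\ge0$ on $I\times I$ with $\int_I w(x,x')\lambda(dx')=1$ for a.e.\ $x$. As in \cite{LS}, we do not require $w$ to be bounded.

A \emph{network} is a pair of random variables $(\sx,\sy)$, a label and a \emph{venue}, with joint law $p(x,y)\lambda(dx)\kappa(dy)$, where $\lambda$ and $\kappa$ are the marginals. The venues also form a standard Borel space. A venue is a group within which players interact, and $p(x,y)$ measures how often player $x$ attends venue $y$. We write $\sE$ for the expectation over $(\sx,\sy)$ and $\E$ for the expectation over the noises. A network induces the regular graphon
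\begin{equation}\label{eq:wp}
w(x,x')=\int p(x,y)p(x',y)\kappa(dy).
\end{equation}
The complete graph is the network with a single venue.

\subsection{Potential mean field games}

States take values in $\T=(\mathbb R/2\pi\mathbb Z)^d$, and $\mathcal P(\T)$ carries the Wasserstein distance $W_1$. The horizon $T>0$ is arbitrary. The following assumption holds throughout.

\begin{assumption}\label{as}
\begin{enumerate}[label=(\roman*)]
\item The action set $A\subset\mathbb R^d$ is compact and convex, and the initial law $\nu$ has a density.
\item The function $L:\T\times A\to\mathbb R$ is Lipschitz, and strictly convex in its second argument.
\item The couplings $F,G:\T\times\mathcal P(\T)\to\mathbb R$ are Lipschitz and derive from potentials $\mathcal F,\mathcal G$. That is,
$\mathcal F(\mu')-\mathcal F(\mu)=\int_0^1\langle F(\cdot,\mu+s(\mu'-\mu)),\mu'-\mu\rangle ds$, and likewise for $\mathcal G$.
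\end{enumerate}
\end{assumption}

The letter $C$ denotes constants depending only on these data. A \emph{flow} is an element of $C([0,T];\mathcal P(\T))$. For two flows we set
\[
D(m,m')=\sup_tW_1(m_t,m'_t),\qquad \|m-m'\|=\sup_t\|m_t-m'_t\|_{TV}\le2 .
\]
Topological notions and $\dist$ refer to $D$, and $D(m,m')\le C\|m-m'\|$. Define
\[
\cU(z)=\int_0^T\!\mathcal F(z_t)dt+\mathcal G(z_T),\qquad
\Psi(z;m)=\int_0^T\!\langle F(\cdot,z_t),m_t\rangle dt+\langle G(\cdot,z_T),m_T\rangle .
\]
Both functions are Lipschitz, $\Psi$ is affine in $m$, and Assumption~\ref{as}(iii) gives
\begin{equation}\label{eq:taylor}
|\cU(z')-\cU(z)-\Psi(z;z')+\Psi(z;z)|\le C\|z'-z\|^2 .
\end{equation}
The interaction is \emph{pairwise} if $F(\xi,\mu)=\langle K(\xi,\cdot),\mu\rangle$ and $G(\xi,\mu)=\langle K_T(\xi,\cdot),\mu\rangle$ with $K,K_T$ symmetric and Lipschitz. In this case $\Psi$ is a symmetric bilinear form, which we denote by $\cB$, and we take $\cU(z)=\frac12\cB(z,z)$.

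A \emph{feedback} is a Borel function $b:[0,T]\times\T\to A$. The equation $dX_t=b(t,X_t)dt+dB_t$, $X_0\sim\nu$, has a unique strong solution \cite{Ve}. Let $m^b$ be its flow of marginal laws and let $c(b)=\E\int_0^TL(X_t,b(t,X_t))dt$. Let $\cM$ be the set of all flows $m^b$, and for $m\in\cM$ set
\[
\cA(m)=\inf\{c(b):m^b=m\}.
\]
The next lemma collects standard facts.

\begin{lemma}\label{lem:A}
\begin{enumerate}[label=(\roman*)]
\item If $dX_t=\alpha_tdt+dB_t$ with $X_0\sim\nu$ and $\alpha$ progressively measurable with values in $A$, then the flow $m$ of $X$ lies in $\cM$ and $\E\int_0^TL(X_t,\alpha_t)dt\ge\cA(m)$.
\item The set $\cM$ is compact and convex. The function $\cA$ is bounded, lower semicontinuous and strictly convex, and the infimum defining it is attained.
\item If $Q\in\mathcal P(\cM)$ has barycenter $\bar m_Q$, then $\cA(\bar m_Q)\le\int\cA\,dQ$, with equality only if $Q$ is a Dirac mass.
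\end{enumerate}
\end{lemma}

An \emph{MFG equilibrium} is a flow $m\in\cM$ that minimizes $\cA+\Psi(m;\cdot)$. The \emph{potential} is $\Phi=\cA+\cU$. Its minimum over $\cM$ is denoted by $\Phi^*$, and the nonempty compact set of minimizers by $\cM^*$. By \eqref{eq:taylor} and the convexity of $\cA$, every minimizer is an MFG equilibrium \cite{LL,BC}. The converse fails in general, since $\cU$ need not be convex.

\begin{lemma}\label{lem:stab}
There is a concave nondecreasing function $\varpi:[0,\infty)\to[0,\infty)$, with $\varpi(r)\to0$ as $r\to0$, such that for all $Q\in\mathcal P(\cM)$,
\[
\int\dist(m,\cM^*)\,Q(dm)\le\varpi\Big(\int\cA\,dQ+\cU(\bar m_Q)-\Phi^*\Big).
\]
\end{lemma}

\section{Potential stochastic graphon games}\label{sec:games}

\subsection{The game and its potential}

We use the continuum model of \cite{ACL}. The initial states and Brownian motions $(\xi^x,B^x)$ are essentially pairwise independent and jointly measurable on a Fubini extension. Player $x$ uses an $A$-valued control adapted to $(\xi^x,B^x)$. Let $m^x$ be the flow of the resulting state. By the exact law of large numbers \cite{Sun}, the distribution of states at venue $y$ is the deterministic flow
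\[
Z^y=\sE[m^{\sx}\mid\sy=y].
\]
Player $x$ pays $L$, plus the average of the mean field costs $F(\cdot,Z^y_t)$ and $G(\cdot,Z^y_T)$ over the venues that they attend. By Lemma~\ref{lem:A}, the least cost at which this player can produce a flow $m'\in\cM$ is
\[
J^x(m')=\cA(m')+\Psi^x(m'),\qquad \Psi^x(m'):=\sE[\Psi(Z^{\sy};m')\mid\sx=x].
\]
For a pairwise interaction, $\Psi^x(m')=\int_Iw(x,x')\cB(m^{x'},m')\lambda(dx')$ with $w$ given by \eqref{eq:wp}. This is the graphon game \eqref{eq:intro}, and the same formula defines the game on any regular graphon.

\begin{definition}
A \emph{profile} is a Borel map $\um:x\mapsto m^x\in\cM$. Suppose that a Borel set of labels is \emph{committed} to prescribed flows in $\cM$, and call the other labels \emph{free}. An \emph{equilibrium} is a profile that agrees with the prescription and in which $m^x$ minimizes $J^x$ for a.e.\ free $x$.
\end{definition}

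By strict convexity and compactness, $J^x$ has a unique minimizer, which depends continuously on $\Psi^x$. It is therefore a Borel function of $x$. So nothing is lost by considering Borel profiles, although the label $\sigma$-field of a Fubini extension is larger.

The \emph{network potential} of a profile is
\[
V(\um)=\sE[\cA(m^{\sx})+\cU(Z^{\sy})].
\]
Let $\um'$ be a second profile, with venue flows $Z'^y$. Since $\Psi$ is affine in its second argument, $\sE\,\Psi(Z^{\sy};Z'^{\sy})=\sE\,\Psi^{\sx}(m'^{\sx})$. Hence \eqref{eq:taylor} gives
\begin{equation}\label{eq:var}
\big|V(\um')-V(\um)-\sE[J^{\sx}(m'^{\sx})-J^{\sx}(m^{\sx})]\big|\le C\,\sE\|Z'^{\sy}-Z^{\sy}\|^2,
\end{equation}
where $J^x$ is computed from $\um$. Applying Lemma~\ref{lem:stab} to the law of $m^{\sx}$ given $\sy$, and then Jensen's inequality, we also get
\begin{equation}\label{eq:stab}
\sE\dist(m^{\sx},\cM^*)\le\varpi(V(\um)-\Phi^*).
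\end{equation}

\subsection{Uniqueness on a scale-invariant network}

Fix $\theta\in(0,1)$. Let $\sy$ and $S$ be independent and uniform on $(0,1)$ and $(1-\theta,1)$ respectively. Set
\begin{equation}\label{eq:net}
\sx=S\sy,\qquad\text{and commit the labels }x>1-\theta .
\end{equation}
The committed mass is at most $\mathsf P(\sy>1-\theta)=\theta$. On the free labels, $\lambda$ is a multiple of Lebesgue measure and the induced graphon is homogeneous of degree $-1$:
\[
w(x,x')=\frac1{\log^2(1-\theta)}\Big(\frac1{x\vee x'}-\frac{1-\theta}{x\wedge x'}\Big)_+ .
\]

\begin{theorem}\label{thm:unique}
Consider the network \eqref{eq:net}, with all committed players following the same flow $m^\circ\in\cM$.
\begin{enumerate}[label=(\roman*)]
\item Every equilibrium $\um$ satisfies $V(\um)\le\Phi(m^\circ)$.
\item If $m^\circ\in\cM^*$, then the constant profile $m^x=m^\circ$ is an equilibrium, and it is the only one up to null sets.
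\end{enumerate}
\end{theorem}

\begin{proof}
Let $\um$ be an equilibrium, and extend it by $m^x=m^\circ$ for $x\ge1$. For every $y>0$ define
\[
Z^y=\sE[m^{Sy}],\qquad v(y)=\sE[\cA(m^{Sy})]+\cU(Z^y).
\]
Then $V(\um)=\int_0^1v(y)dy$. For $y\ge1$ we have $Sy>1-\theta$, so $v(y)=\Phi(m^\circ)$.

For $h>0$, let $\um_h$ be the profile $x\mapsto m^{(1+h)x}$. Its flow at venue $y$ is $Z^{(1+h)y}$, and a change of variables gives
\begin{equation}\label{eq:scale}
V(\um_h)=\int_0^1v((1+h)y)\,dy=\frac{V(\um)+h\,\Phi(m^\circ)}{1+h}.
\end{equation}
The laws of $S$ and $(1+h)S$ are within $2h/\theta$ in total variation. Hence $\|Z^{(1+h)y}-Z^y\|\le2h/\theta$, whatever the regularity of $\um$.

The profiles $\um_h$ and $\um$ agree on the committed labels. For a.e.\ free $x$, the equilibrium property gives $J^x(m^{(1+h)x})\ge J^x(m^x)$. So \eqref{eq:var} yields $V(\um_h)-V(\um)\ge-Ch^2/\theta^2$. By \eqref{eq:scale}, this reads
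\[
\frac{h}{1+h}\big(\Phi(m^\circ)-V(\um)\big)\ge-\frac{Ch^2}{\theta^2}.
\]
Dividing by $h$ and letting $h\downarrow0$ proves (i).

Now let $m^\circ\in\cM^*$. By Lemma~\ref{lem:A}(iii), $v(y)\ge\Phi(Z^y)\ge\Phi^*$ for all $y$. By (i), both inequalities are equalities for a.e.\ $y\in(0,1)$. For each such $y$, Lemma~\ref{lem:A}(iii) shows that $m^x$ is a.e.\ constant on $((1-\theta)y,y)$. These open intervals cover the connected set $(0,1)$. Hence $m^x$ is a.e.\ constant on $(0,1)$, and the constant is $m^\circ$. Conversely, the constant profile is an equilibrium because $m^\circ$ is an MFG equilibrium.
\end{proof}

\begin{remark}
The network and the committed players are both needed. Without committed players, every MFG equilibrium is an equilibrium on every network. On the complete graph, a strict local minimizer of $\Phi$ persists when few players are committed, as one sees by minimizing $V$ over common flows of the free players in a small closed ball around it.
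\end{remark}

\begin{remark}\label{rem:abstract}
The proof uses only parts (ii) and (iii) of Lemma~\ref{lem:A}, the estimate \eqref{eq:taylor}, and the fact that $\Psi$ is affine in its second argument. It applies to any $(\cM,\cA,\cU,\Psi)$ with these properties.
\end{remark}

\subsection{Robust equilibria}

\begin{definition}
A flow $m\in\cM$ is \emph{robust} over a class of networks or graphons if for every $\delta>0$ there is $\theta>0$ with the following property. On every member of the class, and for every commitment of a set of labels of mass at most $\theta$, some equilibrium satisfies $\int_ID(m^x,m)\lambda(dx)\le\delta$.
\end{definition}

For a pairwise interaction, define the two-population potential
\[
\Phi_2(m_1,m_2)=\tfrac12\big(\cA(m_1)+\cA(m_2)+\cB(m_1,m_2)\big),\qquad\text{so that }\Phi_2(m,m)=\Phi(m).
\]

\begin{theorem}\label{thm:robust}
\begin{enumerate}[label=(\roman*)]
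\item Every network with committed mass at most $\theta$ has an equilibrium with $\sE\dist(m^{\sx},\cM^*)\le\varpi(C\theta)$.
\item A flow $m$ is robust over all networks if and only if it is the unique minimizer of $\Phi$.
\item For a pairwise interaction, a flow $m$ is robust over all regular graphons if and only if $(m,m)$ is the unique minimizer of $\Phi_2$ on $\cM^2$.
\end{enumerate}
\end{theorem}

Part (i) shows that Theorem~\ref{thm:unique}(ii) is sharp. A flow can be made the only equilibrium on some network by an arbitrarily small committed group if and only if it minimizes the potential.

\section{Connection with $N$-player Network Games}\label{sec:N}

\subsection{Networks that do not depend on the game}

Let $b_1,b_2,\dots$ enumerate the feedbacks that are constant on the cells of a dyadic partition of $[0,T]\times\T$ and take values in a fixed countable dense subset of $A$. This list does not depend on $L,F,G$ or $\nu$. Set
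\[
\Phi_k=c(b_k)+\cU(m^{b_k}),\qquad \Delta_n=\min_{k\le n}\Phi_k-\Phi^* .
\]
Then $\Delta_n\downarrow0$. Indeed, choose $b$ with $c(b)+\cU(m^b)=\Phi^*$, and a sequence from the list that converges to $b$ a.e. By Girsanov's theorem and Pinsker's inequality, the laws of the corresponding state processes converge in total variation. Hence the flows and the costs converge too.

For $n\ge2$ put
\[
M=n^4,\qquad q=1-n^{-6},\qquad R=n^8 .
\]
The network $\mathcal N_n$ is defined as follows. The venue $\sy\in\{0,\dots,R\}^n$ has independent coordinates with $\mathsf P(\sy_k=j)=\pi_0q^j$, where $\pi_0=(1-q)/(1-q^{R+1})$. The label is $\sx=\sy+U$, where $U$ is independent of $\sy$ and uniform on $\{0,\dots,M-1\}^n$. A label $x$ is committed if $x_k<M$ for some $k$. The least such $k$ is its \emph{type}, and players of type $k$ use the feedback $b_k$.

Since $q^R\le e^{-n^2}$, we have $\pi_0\le2n^{-6}$. The committed mass is therefore at most
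\begin{equation}\label{eq:mass}
\mathsf P(\sy_k<M\text{ for some }k)\le nM\pi_0\le2/n .
\end{equation}

Each committed strategy occupies one face of the cube of labels. Imitation in the direction of that face shows that an equilibrium does almost as well as this strategy. We state this for random flows, which arise as limits of finite games. Here $c^x$ stands for the control cost paid at label $x$, and $Z^y$ and $\Psi^x$ are computed from $(m^x)$ as before.

\begin{proposition}\label{prop:cube}
Let $(c^x,m^x)$, indexed by the labels of $\mathcal N_n$, be random elements of $\mathbb R\times\cM$ with $\cA(m^x)\le c^x\le T\|L\|_\infty$. Assume that $(c^x,m^x)=(c(b_k),m^{b_k})$ if $x$ has type $k$. Assume also that for every free $x$ and every label $x'$,
\begin{equation}\label{eq:envy}
\E[c^x+\Psi^x(m^x)]\le\E[c^{x'}+\Psi^x(m^{x'})].
\end{equation}
Then
\[
\sum_x\lambda(x)\,\E\dist(m^x,\cM^*)\le\delta_n:=\varpi(\Delta_n+C/n),
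\]
where $C$ does not depend on $n$. In particular, $\delta_n\to0$.
\end{proposition}

Every equilibrium of the continuum game on $\mathcal N_n$ satisfies these assumptions, with $c^x=\cA(m^x)$ at the free labels.

\subsection{Selection by Nash equilibria}

The weights $\lambda(x)$ are rational. For $N$ such that all the numbers $N\lambda(x)$ are integers, give label $x$ to a set $S_x$ of $N\lambda(x)$ players. Their states solve $dX^i_t=\alpha^i_tdt+dB^i_t$, with independent Brownian motions and independent initial states of law $\nu$. Let $\mu^x$ be the empirical flow of $S_x$, and set
\[
Z^y=\sE[\mu^{\sx}\mid\sy=y],\quad f^x_t=\sE[F(\cdot,Z^{\sy}_t)\mid\sx=x],\quad g^x=\sE[G(\cdot,Z^{\sy}_T)\mid\sx=x].
\]
A player of type $k$ uses the control $b_k(t,X^i_t)$. A free player $i\in S_x$ minimizes
\[
\E\Big[\int_0^T\big(L(X^i_t,\alpha^i_t)+f^x_t(X^i_t)\big)dt+g^x(X^i_T)\Big].
\]
For a pairwise interaction, $f^x_t=\frac1N\sum_jw(x,x^j)K(\cdot,X^j_t)$, where $x^j$ is the label of player $j$. This is a game on a weighted graph, as in \cite{ACL}, and the weights are bounded uniformly in $N$.

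We consider three classes of strategies. \emph{Open-loop} controls are processes adapted to all the initial states and Brownian motions. \emph{Closed-loop} controls are progressively measurable functions of the paths of all the states. \emph{Markovian} controls are functions of time and of all the current states. In the last two cases, the law of the states is defined by Girsanov's theorem. In an $\varepsilon$-Nash equilibrium, no free player can gain more than $\varepsilon$ by deviating within the class.

\begin{theorem}\label{thm:N}
Fix $n$ and any game satisfying Assumption~\ref{as}. For each admissible $N$, take an open-loop, closed-loop or Markovian $\varepsilon_N$-Nash equilibrium on $\mathcal N_n$, where $0\le\varepsilon_N\to0$. Then
\[
\limsup_{N\to\infty}\ \sum_x\lambda(x)\,\E\dist(\mu^x,\cM^*)\le\delta_n .
\]
In particular, if $\Phi$ has a unique minimizer $m^*$, the empirical flow of the whole population converges to $m^*$ in probability as $N\to\infty$ and then $n\to\infty$.
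\end{theorem}

The theorem follows from Proposition~\ref{prop:cube} once we know that one group of players can imitate another. This needs an argument, because the groups have different noises and the other players may react to a deviation. Write $c^x_N=|S_x|^{-1}\sum_{i\in S_x}\int_0^TL(X^i_t,\alpha^i_t)dt$.

\begin{proposition}\label{prop:imit}
In the setting of Theorem~\ref{thm:N}, for every free $x$ and every label $x'\ne x$,
\[
\limsup_{N\to\infty}\E\big[c^x_N+\Psi^x(\mu^x)-c^{x'}_N-\Psi^x(\mu^{x'})\big]\le0 .
\]
\end{proposition}

\section{Two examples}\label{sec:ex}

\subsection{A Kuramoto game}

We consider a finite-horizon variant of the game of \cite{CCS}. Let $d=1$, $A=[-1,1]$, $L(\xi,a)=a^2/2$, $K=0$ and $K_T(\xi,\xi')=\chi\cos(\xi-\xi')$, and let $\nu$ be uniform. Put $\tau=1-e^{-T}$ and $\hat m=\int e^{i\xi}m_T(d\xi)$. Then $\Phi(m)=\cA(m)+\frac\chi2|\hat m|^2$. The uniform flow $u$ is an MFG equilibrium for every $\chi$, and $\Phi(u)=0$.

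It\^o's formula gives $\hat m=i\int_0^Te^{-(T-t)/2}\E[\alpha_te^{iX_t}]dt$. By the Cauchy--Schwarz inequality, $|\hat m|^2\le2\tau\cA(m)$. For the feedback $b=-\epsilon e^{-(T-t)/2}\sin\xi$, the same formula gives $\hat m^b=\epsilon\tau/2+O(\epsilon^2)$, while $c(b)=\epsilon^2\tau/4+O(\epsilon^3)$. Hence, for small $\epsilon>0$,
\begin{equation}\label{eq:kura}
\cA(m^b)-\tfrac{|\chi|}2|\hat m^b|^2<0\qquad\text{if }|\chi|\tau>2 .
\end{equation}

If $|\chi|\tau<1$, then $\Phi_2(m_1,m_2)\ge\frac12(1-|\chi|\tau)(\cA(m_1)+\cA(m_2))$, so $u$ is robust over all regular graphons. If $\chi\tau<-2$, then $u\notin\cM^*$ by \eqref{eq:kura}. For large $n$ and $N$, all Nash equilibria on $\mathcal N_n$ are then locally synchronized.

If $\chi\tau>2$, the game is Lasry--Lions monotone and $u$ is its only equilibrium. Let $m'$ be the rotation of $m^b$ by $\pi$. Then $\Phi_2(m^b,m')<0$ by \eqref{eq:kura}. So $u$ is robust over networks but not over regular graphons: a bipartite graphon with arbitrarily few committed players eliminates it.

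\subsection{Finite games with incomplete information}

Consider a static game with $r$ players, finite action sets, and costs that admit an exact potential $\phi$. A \emph{$\delta$-elaboration} \cite{KM} is an incomplete information game in which, with probability at least $1-\delta$, all players know that their costs are the original ones. An equilibrium is robust in the sense of \cite{KM} if, for small $\delta$, every $\delta$-elaboration has a Bayesian Nash equilibrium whose action distribution is close to it. Ui \cite{Ui} proved that a unique minimizer of $\phi$ is robust to elaborations whose perturbed types have dominant actions. Our argument gives the converse.

\begin{proposition}\label{prop:ui}
For every $\delta>0$, there is a $\delta$-elaboration in which every Bayesian Nash equilibrium has expected potential at most $\min\phi+\delta$. Consequently, every robust equilibrium is supported on the minimizers of $\phi$.
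\end{proposition}

\begin{proof}
Let $a^*$ minimize $\phi$, let $M\ge2$ and $q=1-M^{-3/2}$, and let $\mathsf P(\sy=j)=(1-q)q^j$ for $j\ge0$. Player $i$ observes only $\sy+U_i$, where the $U_i$ are uniform on $\{0,\dots,M-1\}$ and all these variables are independent. Types below $M$ have the strictly dominant action $a_i^*$, and the other types have the original costs. A perturbed type occurs with probability at most $M(1-q)=M^{-1/2}$.

Let $(s_i)$ be an equilibrium, and let $Z_i^y$ be the mixed action of player $i$ given $\sy=y$. The expected potential is $V=\sE\,\phi(Z_1^{\sy},\dots,Z_r^{\sy})$, where $\phi$ is extended multilinearly. Define $s_i'(x)=s_i(x-1)$ for $x\ge M$ and $s_i'(x)=a_i^*$ otherwise. Then $Z_i'^y=Z_i^{y-1}$ for $y\ge1$ and $Z_i'^0=a_i^*$. So the expected potential of $(s'_i)$ is $V'=qV+(1-q)\phi(a^*)$.

On the other hand, $\|Z_i'^y-Z_i^y\|_{TV}\le2/M$, and no single replacement of $s_i$ by $s_i'$ lowers $V$. By multilinearity, $V'\ge V-C_\phi M^{-2}$. Therefore $V\le\phi(a^*)+C_\phi M^{-1/2}$, and it remains to take $M$ large.
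\end{proof}

\section{Summary and Concluding Remarks}

We have shown that, in a potential game, a network with a few committed players can remove every equilibrium except a minimizer of the potential. No network of overlapping groups can remove the minimizers. This gives an exact criterion for the mean field prediction to be independent of the network. It also gives a selection theorem for the Nash equilibria of finite games that does not require a common noise or a solution of the master equation.

The results have limits. The interaction enters through the costs only, and the potential structure is essential to the proofs. When the interaction is not pairwise, players must average the coupling over the venues that they attend. We do not treat the model in which a nonlinear coupling is evaluated at the average of the neighbors' laws, since that network game has no potential in general. The graphon of Theorem~\ref{thm:unique} is unbounded. Those of Theorem~\ref{thm:N} are step functions with about $n^{8n}$ steps, and we have not tried to reduce this number. It would be interesting to know which low-dimensional geometric networks have the same selection property, and what replaces Theorem~\ref{thm:robust} for games without a potential.

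\appendix
\section{Proofs}

\subsection{Proof of Lemmas~\ref{lem:A} and~\ref{lem:stab}}\label{app:lem}

We begin with an observation. Let $m$ be a flow, and let $\Gamma$ be a measure on $[0,T]\times\T\times A$ whose marginal in $(t,\xi)$ is $dt\,m_t(d\xi)$. Suppose that for all $t$ and all smooth $\varphi$,
\begin{equation}\label{eq:FP}
\langle\varphi,m_t-\nu\rangle=\int\mathbf 1_{\{u\le t\}}\big(\tfrac12\Delta\varphi(\xi)+a\cdot\nabla\varphi(\xi)\big)\Gamma(du,d\xi,da).
\end{equation}
Let $b(t,\xi)$ be the conditional mean of $a$ under $\Gamma$. Then $m$ solves the Fokker--Planck equation with the bounded drift $b$. By the superposition principle \cite{Fi}, $m$ is the flow of a weak solution of the corresponding SDE, so $m=m^b$. By Jensen's inequality, $c(b)\le\int L\,d\Gamma$, and the inequality is strict unless $a=b(t,\xi)$ holds $\Gamma$-a.e.

Part (i) of Lemma~\ref{lem:A} follows by taking $\Gamma=dt\,\mathrm{Law}(X_t,\alpha_t)$.

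For (ii), note that the flows in $\cM$ are uniformly $\frac12$-H\"older in time. The measures $\Gamma_b=dt\,m^b_t(d\xi)\delta_{b(t,\xi)}(da)$ lie in a compact set, and \eqref{eq:FP} passes to the limit. The observation then gives compactness, lower semicontinuity and attainment. Next, let $m\ne m'$ have optimal feedbacks $b,b'$, and apply the observation to $s\Gamma_b+(1-s)\Gamma_{b'}$ with $0<s<1$. This shows that $\cM$ and $\cA$ are convex. By Girsanov's theorem, $m_t$ and $m'_t$ are equivalent to Lebesgue measure for $t>0$. Equality in the convexity inequality would thus force $b=b'$ a.e., and hence $m=m'$.

The inequality in (iii) is Jensen's inequality for a lower semicontinuous convex function on a compact convex set. If $Q$ is not a Dirac mass, some functional $m\mapsto\langle\varphi,m_t\rangle$ is not $Q$-a.s.\ constant. Conditioning on whether it exceeds its mean writes $Q$ as a mixture of two measures with different barycenters. Strict convexity then makes the inequality strict.

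For Lemma~\ref{lem:stab}, let $H(Q)=\int\cA\,dQ+\cU(\bar m_Q)-\Phi^*$. This function is lower semicontinuous on the compact set $\mathcal P(\cM)$. By Lemma~\ref{lem:A}(iii), it is nonnegative and vanishes only at Dirac masses on $\cM^*$. So for each $\delta>0$ it has a positive lower bound on the compact set where $\int\dist(m,\cM^*)dQ\ge\delta$. Hence $\int\dist(m,\cM^*)dQ\le\delta+C_\delta H(Q)$ for all $Q$ and some $C_\delta>0$. Take $\varpi(r)=\inf_{\delta>0}(\delta+C_\delta r)$.

\subsection{Proof of Theorem~\ref{thm:robust}}

\textit{Step 1: Proof of (i).}
We minimize $V$ over the profiles that agree with the commitment. Let $(\um_j)$ be a minimizing sequence. Since $\cM$ is compact, the Young measures $\lambda(dx)\delta_{m_j^x}(dm)$ converge along a subsequence to some $\lambda(dx)Q^x(dm)$. Let $m^x$ be the barycenter of $Q^x$. This profile agrees with the commitment a.e. Since $p(\cdot,y)\in L^1(\lambda)$, we have $Z^y_j\to Z^y$ for a.e.\ $y$. Moreover,
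\[
\liminf_j\sE\,\cA(m_j^{\sx})\ge\sE\int\cA\,dQ^{\sx}\ge\sE\,\cA(m^{\sx}).
\]
So $\um$ is a minimizer.

Let $\um'$ agree with $\um$ on the committed labels and be the best response to $\um$ on the free ones. By \eqref{eq:var} and the convexity of $J^x$, for $s\in(0,1)$,
\[
0\le V(\um+s(\um'-\um))-V(\um)\le s\,\sE[J^{\sx}(m'^{\sx})-J^{\sx}(m^{\sx})]+Cs^2 .
\]
The integrand on the right is nonpositive. Dividing by $s$ and letting $s\downarrow0$ shows that it vanishes a.e., so $\um$ is an equilibrium.

Finally, let all free players use one flow $m^*\in\cM^*$. This competitor has $\sE\|Z^{\sy}-m^*\|\le2\theta$. Hence $V(\um)\le\Phi^*+C\theta$, and \eqref{eq:stab} concludes.

\medskip\noindent
\textit{Step 2: Proof of (ii).}
If $\cM^*=\{m\}$, then $m$ is robust by (i). Otherwise there is $m^*\in\cM^*$ with $m^*\ne m$. Theorem~\ref{thm:unique} gives networks with arbitrarily small committed mass whose only equilibrium is $m^*$. So $m$ is not robust.

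\medskip\noindent
\textit{Step 3: Sufficiency in (iii).}
On a regular graphon $w$, set
\[
V_w(\um)=\iint w(x,x')\Phi_2(m^x,m^{x'})\,d\lambda\,d\lambda=\int_I\big(\cA(m^x)+\tfrac12\cB(Y^x,m^x)\big)\lambda(dx),
\]
where $Y^x=\int_Iw(x,x')m^{x'}\lambda(dx')$. We repeat Step 1. Along a minimizing sequence, $Y^x_j\to Y^x$ for a.e.\ $x$, so the bilinear term converges and a minimizer exists. By the symmetry of $w$ and $\cB$, the first variation of $V_w$ is again given by $J^x$. So the minimizer is an equilibrium.

Suppose that $(m,m)$ is the unique minimizer of $\Phi_2$. The pairs containing a committed label have $w$-mass at most $2\theta$, so the minimizer satisfies $V_w(\um)\le\min\Phi_2+C\theta$. By compactness and lower semicontinuity, for every $\delta>0$ there is $C_\delta$ with
\[
D(m_1,m)\le\delta+C_\delta\big(\Phi_2(m_1,m_2)-\min\Phi_2\big)\qquad\text{on }\cM^2 .
\]
Integrating against $w$ gives $\int_ID(m^x,m)\lambda(dx)\le\delta+C_\delta C\theta$. So $m$ is robust.

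\medskip\noindent
\textit{Step 4: Necessity in (iii).}
Suppose that $(m_1^*,m_2^*)\ne(m,m)$ minimizes $\Phi_2$. Let $w$ be the graphon induced by \eqref{eq:net}. On $\{1,2\}\times I$, with the two sides equally weighted, define a regular graphon equal to $2w(x,x')$ between $(1,x)$ and $(2,x')$ and to zero within each side. Commit $(i,x)$ to $m_i^*$ for $x>1-\theta$.

Half the sum of the costs of players $(1,x)$ and $(2,x)$ is
\[
\tfrac12\big(\cA(m_1)+\cA(m_2)\big)+\tfrac12\,\sE\big[\cB(Z_2^{\sy},m_1)+\cB(Z_1^{\sy},m_2)\mid\sx=x\big].
\]
This expression is separable in $(m_1,m_2)$. The equilibria of the bipartite game are therefore those of the game on the network \eqref{eq:net} with strategy set $\cM^2$, control cost $\frac12(\cA(m_1)+\cA(m_2))$ and interaction potential $\frac12\cB(z_1,z_2)$. The potential of this game is $\Phi_2$. By Theorem~\ref{thm:unique} and Remark~\ref{rem:abstract}, its only equilibrium is $(m_1^*,m_2^*)$, for every $\theta$. So $m$ is not robust.

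\subsection{Proof of Proposition~\ref{prop:cube}}

The \emph{window} of a venue $y$ is $y+\{0,\dots,M-1\}^n$. Let $v^y$ be the average of $c^x$ over this window plus $\cU(Z^y)$, and let $V=\sE\,v^{\sy}$. Then $|v^y|\le C$. Fix $k\le n$, and let $\mathbf e_k$ be the $k$-th unit vector. Define
\[
(c'^x,m'^x)=\begin{cases}(c^{x-\mathbf e_k},m^{x-\mathbf e_k})&\text{if $x$ is free},\\(c^x,m^x)&\text{if $x$ is committed},\end{cases}
\]
and let $Z'^y$, $v'^y$ and $V'$ be the corresponding quantities.

\medskip\noindent
\textit{Step 1: Imitation does not lower the potential.}
A window consists of $M^{n-1}$ lines in direction $k$. On each line the free labels form an interval, so the sum of $m'^x-m^x$ along the line telescopes. Therefore $\|Z'^y-Z^y\|\le2/M$. The estimate \eqref{eq:var} remains valid with $c^x$ in place of $\cA(m^x)$. Together with \eqref{eq:envy}, it gives
\begin{equation}\label{eq:low}
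\E V'\ge\E V-CM^{-2}.
\end{equation}

\noindent
\textit{Step 2: Imitation is almost a shift.}
Call $y$ \emph{exposed} if $y_j<M$ for some $j\ne k$. This event is independent of $\sy_k$ and has probability at most $2/n$, by \eqref{eq:mass}.

If $x$ is committed and $x_k\notin\{0,M\}$, then $x$ and $x-\mathbf e_k$ have the same type. So for $x_k\ge1$, the pair $(c'^x,m'^x)$ equals $(c^{x-\mathbf e_k},m^{x-\mathbf e_k})$ unless $x$ is committed and $x_k=M$. Such exceptional labels lie only in windows of exposed venues with $1\le y_k\le M$, and they fill at most a fraction $1/M$ of any window. Thus
\[
v'^y\le v^{y-\mathbf e_k}+\frac CM\mathbf 1_{\{y\text{ exposed},\ y_k\le M\}}\qquad\text{if }y_k\ge1 .
\]
If $y_k=0$ and $y$ is not exposed, all labels in the window have type $k$. Thus
\[
v'^y\le\Phi_k+C\,\mathbf 1_{\{y\text{ exposed}\}}\qquad\text{if }y_k=0 .
\]
We sum these bounds against $\kappa$. Using $\kappa(y)=q\,\kappa(y-\mathbf e_k)$ for $y_k\geq1$ and $\mathsf P(1\le\sy_k\le M)\le M\pi_0$, we obtain
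\[
V'\le q\sum_{y:\,y_k<R}\kappa(y)v^y+\pi_0\Phi_k+\frac{C\pi_0}n .
\]
The last sum differs from $V$ by at most $C\pi_0q^R$. Since $q^R\le e^{-n^2}$ and $\pi_0=(1-q)/(1-q^{R+1})$, it follows that
\begin{equation}\label{eq:up}
V'\le qV+(1-q)(\Phi_k+C/n).
\end{equation}

\noindent
\textit{Step 3: Conclusion.}
Since $M^{-2}/(1-q)=n^{-2}$, the bounds \eqref{eq:low} and \eqref{eq:up} give $\E V\le\Phi_k+C/n$. This holds for every $k\le n$, so $\E V-\Phi^*\le\Delta_n+C/n$. As $c^x\ge\cA(m^x)$, the estimate \eqref{eq:stab} holds for each realization with this $V$. The concavity of $\varpi$ completes the proof.

\subsection{Proof of Proposition~\ref{prop:imit}}

We first treat closed-loop and Markovian equilibria. The device of representing all deviations from one group by a weighted empirical measure comes from \cite{La,LLF}.

\medskip\noindent
\textit{Step 1: The deviation.}
Fix $\eta>0$ and let $h_\eta$ be the heat kernel on $\T$ at time $\eta$. Define
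\[
\rho_t=h_\eta*\mu^{x'}_t,\qquad
\beta_t(\xi)=\frac{1}{|S_{x'}|\,\rho_t(\xi)}\sum_{j\in S_{x'}}\alpha^j_t\,h_\eta(\xi-X^j_t).
\]
The field $\beta$ takes values in $A$. Since $\rho_t\ge\min h_\eta>0$, its space derivatives of each order are bounded independently of $N$, $t$ and the realization. For $i\in S_x$, the control $\beta_t(X^i_t)$ is a closed-loop strategy, and it is Markovian if the equilibrium is.

If player $i$ switches to this control, the new law of the states has density $\zeta^i_T$ with respect to the equilibrium law, where
\[
d\zeta^i_t=\zeta^i_t\big(\beta_t(X^i_t)-\alpha^i_t\big)\cdot dB^i_t,\qquad\zeta^i_0=1 .
\]
Since $A$ is bounded, $\E|\zeta^i_t|^2\le C$. Put $\gamma_t=|S_x|^{-1}\sum_{i\in S_x}\zeta^i_t\delta_{X^i_t}$ and $\psi_t=L(\cdot,\beta_t(\cdot))+f^x_t$. Averaging the Nash inequalities over $i\in S_x$ gives
\begin{equation}\label{eq:nash}
\E[c^x_N+\Psi^x(\mu^x)]\le\E\Big[\int_0^T\langle\psi_t,\gamma_t\rangle dt+\langle g^x,\gamma_T\rangle\Big]+\varepsilon_N .
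\end{equation}

\noindent
\textit{Step 2: The measures $\gamma$ and $\rho$ are close.}
Let $\mathcal L_t=\frac12\Delta+\beta_t\cdot\nabla$. For smooth $\varphi$, It\^o's formula gives
\begin{align*}
d\langle\varphi,\rho_t\rangle&=\langle\mathcal L_t\varphi,\rho_t\rangle dt+\frac1{|S_{x'}|}\sum_{j\in S_{x'}}\nabla(h_\eta*\varphi)(X^j_t)\cdot dB^j_t,\\
d\langle\varphi,\gamma_t\rangle&=\langle\mathcal L_t\varphi,\gamma_t\rangle dt+\frac1{|S_x|}\sum_{i\in S_x}\zeta^i_t\big(\nabla\varphi+\varphi\,(\beta_t-\alpha^i_t)\big)(X^i_t)\cdot dB^i_t .
\end{align*}
Hence $e=\gamma-\rho$ satisfies
\[
e_t=\nu-h_\eta*\nu+\int_0^t\mathcal L_u^*e_u\,du+\mathcal R_t,
\]
where $\mathcal R$ collects the stochastic integrals and the sampling errors of the initial states. The stochastic integrals are mutually orthogonal and the initial states are independent. By Doob's inequality,
\[
\E\sup_t|\langle\varphi,\mathcal R_t\rangle|^2\le C\|\varphi\|_{C^1}^2\big(|S_x|^{-1}+|S_{x'}|^{-1}\big).
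\]
Fix an integer $s>d/2+2$. Summing over Fourier modes shows that $\E\sup_t\|\mathcal R_t\|^2_{H^{-s}}\to0$ as $N\to\infty$.

Now fix a realization, a time $t$ and a smooth function $\psi$. Let $\varphi$ solve $\partial_u\varphi+\mathcal L_u\varphi=0$ on $[0,t]$ with $\varphi_t=\psi$. The maximum principle gives $\|\varphi_u\|_\infty\le\|\psi\|_\infty$, and the bounds on $\beta$ give $\|\varphi_u\|_{C^{s+2}}\le C_\eta\|\psi\|_{C^{s+2}}$. The path $e-\mathcal R$ is absolutely continuous in $H^{-s}$, and
\[
\frac d{du}\langle\varphi_u,e_u-\mathcal R_u\rangle=\langle\mathcal L_u\varphi_u,\mathcal R_u\rangle .
\]
Consequently,
\begin{equation}\label{eq:dual}
|\langle\psi,e_t\rangle|\le\|\psi\|_\infty\|\nu-h_\eta*\nu\|_{TV}+C_\eta\|\psi\|_{C^{s+2}}\sup_u\|\mathcal R_u\|_{H^{-s}} .
\end{equation}
This estimate is pathwise, so it applies to random $\psi$.

The functions $\psi_t$ and $g^x$ are bounded by $C$ and have Lipschitz constants at most $C_\eta$. By mollification, they are within any $\delta>0$, in the uniform norm, of functions bounded by $C$ whose $C^{s+2}$ norms are at most $C_{\eta,\delta}$. Since $\E\,\gamma_t(\T)=1$, we can apply \eqref{eq:dual} and let $N\to\infty$ and then $\delta\to0$. This shows that replacing $\gamma$ by $\rho$ in \eqref{eq:nash} changes the right-hand side by at most $C\|\nu-h_\eta*\nu\|_{TV}+o(1)$ as $N\to\infty$.

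\medskip\noindent
\textit{Step 3: The cost of $\rho$.}
By the convexity of $L$ in the action and its Lipschitz continuity in the state,
\begin{align*}
\langle L(\cdot,\beta_t(\cdot)),\rho_t\rangle&\le\frac1{|S_{x'}|}\sum_{j\in S_{x'}}\int L(\xi,\alpha^j_t)h_\eta(\xi-X^j_t)\,d\xi\\
&\le\frac1{|S_{x'}|}\sum_{j\in S_{x'}}L(X^j_t,\alpha^j_t)+C\sqrt\eta .
\end{align*}
Also $|\Psi^x(\rho)-\Psi^x(\mu^{x'})|\le C\sqrt\eta$. The upper limit in the proposition is therefore at most $C\sqrt\eta+C\|\nu-h_\eta*\nu\|_{TV}$. This tends to $0$ with $\eta$, because $\nu$ has a density.

\medskip\noindent
\textit{Step 4: Open-loop equilibria.}
Player $i\in S_x$ now deviates to the control $\beta_t(\tilde X^i_t)$, where $d\tilde X^i_t=\beta_t(\tilde X^i_t)dt+dB^i_t$ and $\tilde X^i_0=X^i_0$. The other states are unchanged, so $f^x$ and $g^x$ move by at most $C/|S_x|$. Thus \eqref{eq:nash} holds up to this error, with $\gamma_t=|S_x|^{-1}\sum_{i\in S_x}\delta_{\tilde X^i_t}$. This measure satisfies the equation of Step 2 with martingale term $|S_x|^{-1}\sum_i\nabla\varphi(\tilde X^i_t)\cdot dB^i_t$. Steps 2 and 3 then apply as before.

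\subsection{Proof of Theorem~\ref{thm:N}}

Let $\Gamma^x_N=|S_x|^{-1}\sum_{i\in S_x}dt\,\delta_{(X^i_t,\alpha^i_t)}$, so that $c^x_N=\int L\,d\Gamma^x_N$. The controls are bounded and there are finitely many labels, so the family $(\mu^x,\Gamma^x_N)_x$ is tight. Choose a subsequence along which the upper limit in the theorem is attained and this family converges in law to $(m^x,\Gamma^x)_x$. Put $c^x=\int L\,d\Gamma^x$.

By It\^o's formula, $(\mu^x,\Gamma^x_N)$ satisfies \eqref{eq:FP} up to an error that tends to $0$ in $L^2$. So $(m^x,\Gamma^x)$ satisfies \eqref{eq:FP} almost surely. By the observation in Section~\ref{app:lem}, $m^x\in\cM$ and $c^x\ge\cA(m^x)$ almost surely. The players of type $k$ are independent and identically distributed, so $(c^x,m^x)=(c(b_k),m^{b_k})$ at their labels.

The functionals in Proposition~\ref{prop:imit} are bounded and continuous, so \eqref{eq:envy} holds in the limit. Proposition~\ref{prop:cube} then gives the stated bound, because $\dist(\cdot,\cM^*)$ is also bounded and continuous. The last assertion of the theorem follows from the convexity of $D(\cdot,m^*)$.

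\begin{thebibliography}{99}

\bibitem{ACL} A.~Aurell, R.~Carmona and M.~Lauri\`ere. Stochastic graphon games: II. The linear-quadratic case. \emph{Appl. Math. Optim.} 85, 2022. arXiv:2105.12320.

\bibitem{BWZ} E.~Bayraktar, R.~Wu and X.~Zhang. Propagation of chaos of forward-backward stochastic differential equations with graphon interactions. \emph{Appl. Math. Optim.} 88, 2023.

\bibitem{BC} A.~Briani and P.~Cardaliaguet. Stable solutions in potential mean field game systems. \emph{NoDEA} 25, 2018.

\bibitem{CH} P.~E. Caines and M.~Huang. Graphon mean field games and their equations. \emph{SIAM J. Control Optim.} 59, 2021.

\bibitem{CCS} R.~Carmona, Q.~Cormier and H.~M. Soner. Synchronization in a Kuramoto mean field game. \emph{Comm. Partial Differential Equations} 48, 2023.

\bibitem{CDFP} A.~Cecchin, P.~Dai Pra, M.~Fischer and G.~Pelino. On the convergence problem in mean field games: a two state model without uniqueness. \emph{SIAM J. Control Optim.} 57, 2019.

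\bibitem{CDe} A.~Cecchin and F.~Delarue. Selection by vanishing common noise for potential finite state mean field games. \emph{Comm. Partial Differential Equations} 47, 2022.

\bibitem{CDi} A.~Cecchin and J.~Dianetti. Convergence for linear quadratic potential mean field games. arXiv:2602.14842, 2026.

\bibitem{CJR} M.~Cirant, J.~Jackson and D.~F. Redaelli. A non-asymptotic approach to monotone stochastic differential games with many players. arXiv:2505.01526, 2025.

\bibitem{DF} F.~Delarue and R.~Foguen Tchuendom. Selection of equilibria in a linear quadratic mean-field game. \emph{Stochastic Process. Appl.} 130, 2020.

\bibitem{De} G.~H. Derrick. Comments on nonlinear wave equations as models for elementary particles. \emph{J. Math. Phys.} 5, 1964.

\bibitem{Dj} M.~F. Djete. Non-exchangeable mean field games with moderate interactions and common noise. arXiv:2605.14901, 2026.

\bibitem{Fi} A.~Figalli. Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients. \emph{J. Funct. Anal.} 254, 2008.

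\bibitem{FMP} D.~M. Frankel, S.~Morris and A.~Pauzner. Equilibrium selection in global games with strategic complementarities. \emph{J. Econom. Theory} 108, 2003.

\bibitem{HMC} M.~Huang, R.~P. Malham\'e and P.~E. Caines. Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle. \emph{Commun. Inf. Syst.} 6, 2006.

\bibitem{KM} A.~Kajii and S.~Morris. The robustness of equilibria to incomplete information. \emph{Econometrica} 65, 1997.

\bibitem{KS} R.~J. Knops and C.~A. Stuart. Quasiconvexity and uniqueness of equilibrium solutions in nonlinear elasticity. \emph{Arch. Rational Mech. Anal.} 86, 1984.

\bibitem{La} D.~Lacker. On the convergence of closed-loop Nash equilibria to the mean field game limit. \emph{Ann. Appl. Probab.} 30, 2020.

\bibitem{LLF} D.~Lacker and L.~Le Flem. Closed-loop convergence for mean field games with common noise. \emph{Ann. Appl. Probab.} 33, 2023.

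\bibitem{LS} D.~Lacker and A.~Soret. A label-state formulation of stochastic graphon games and approximate equilibria on large networks. \emph{Math. Oper. Res.} 48, 2023.

\bibitem{LL} J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Jpn. J. Math.} 2, 2007.

\bibitem{Mo} S.~Morris. Contagion. \emph{Rev. Econom. Stud.} 67, 2000.

\bibitem{NT} E.~Neuman and S.~Tuschmann. Potential games on unimodular random graphs. arXiv:2604.13836, 2026.

\bibitem{OT} D.~Oyama and S.~Takahashi. Generalized belief operator and robustness in binary-action supermodular games. \emph{Econometrica} 88, 2020.

\bibitem{PO} F.~Parise and A.~Ozdaglar. Graphon games: a statistical framework for network games and interventions. \emph{Econometrica} 91, 2023.

\bibitem{Pe} M.~P\k{e}ski. Random utility coordination games on networks. \emph{Theor. Econ.} 20, 2025.

\bibitem{Ru} A.~Rubinstein. The electronic mail game: strategic behavior under ``almost common knowledge''. \emph{Amer. Econ. Rev.} 79, 1989.

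\bibitem{Sun} Y.~Sun. The exact law of large numbers via Fubini extension and characterization of insurable risks. \emph{J. Econom. Theory} 126, 2006.

\bibitem{TTK} K.~Takeuchi, T.~Tanaka and K.~Kasai. A potential theory of general spatially-coupled systems via a continuum approximation. \emph{IEEE Information Theory Workshop}, 2013.

\bibitem{Ui} T.~Ui. Robust equilibria of potential games. \emph{Econometrica} 69, 2001.

\bibitem{Ve} A.~Yu. Veretennikov. On strong solutions and explicit formulas for solutions of stochastic integral equations. \emph{Math. USSR-Sb.} 39, 1981.

\bibitem{YJNP} A.~Yedla, Y.-Y. Jian, P.~S. Nguyen and H.~D. Pfister. A simple proof of Maxwell saturation for coupled scalar recursions. \emph{IEEE Trans. Inform. Theory} 60, 2014.

\end{thebibliography}

\end{document}
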